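\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\sg{\sigma}
\def\ep{\epsilon}
\def\w{{\mathcal W}}
\def\la{\langle}
\def\ra{\rangle}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\sub{\subseteq}
\def\RR{{\mathcal R}}
\def\OO{{\mathcal O}}
\def\TT{{\mathcal T}}
\def\ind{\operatorname{ind}}

\begin{document}

\title[Reflectable bases of arbitrary type]{Reflectable bases for affine reflection systems of arbitrary type: characterization, existence and classification}
\author{Claude}
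\date{Autonomous unpublished manuscript}

\begin{abstract}
A reflectable base for an affine reflection system $R$ is a minimal set of roots from which all non-isotropic roots are produced by reflections. We give a single characterization of reflectable bases, valid for all types (the non-reduced ones included), all ranks and all ground groups. We show that an irreducible $R$ has a reflectable base if and only if $A^0\oplus(\Z/2\Z)^{(\ind(R))}$ has a minimal generating set, where $A^0$ is the radical of the ground group. We also classify the finite reflectable sets up to elementary reflection moves. The complete invariants are the number of roots in each Weyl group orbit and the exterior product of the roots up to sign. For an extended affine root system of rank $\ell$ and nullity $\nu\geq1$, it follows that the cardinalities of reflectable bases are exactly the integers $n\geq\ell+\nu+\ind(R)$, and that the bases of least cardinality form one class.
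\end{abstract}

\maketitle

\parbox{4.5in}{\small\it 2020 Mathematics Subject Classification. 17B22, 17B67, 20F55, 20K99.}

\setcounter{section}{-1}

\section{\bf Introduction}

Extended affine root systems \cite{AABGP}, and the more general affine reflection systems, usually have no system of simple roots. One property of simple roots still makes sense for them: a set $\Pi$ of non-isotropic roots is {\it reflectable} if the reflections based on $\Pi$ produce every non-isotropic root from $\Pi$. Minimal reflectable sets are called {\it reflectable bases}. They supply generators in presentations of the associated Weyl groups and Lie algebras.

Azam, Yamane and Yousofzadeh \cite{AYY} characterized the reflectable sets, one type at a time, for the reduced types other than $E_{6,7,8}$. They also proposed the study of the orbits of reflectable bases. For extended affine root systems, the simply laced case was completed by Azam, Soltani, Tomie and Yoshii; see \cite{ASTY} and the account in \cite[\S4]{APT}. For finite root systems there are closely related results of Baumeister and Wegener \cite{BW} and of Balnojan and Hertling \cite{BH}. The cardinalities of reflectable bases of reduced extended affine root systems were studied by Azam, Parishani and Tan \cite{APT}. As far as we know, three problems have remained open: to treat all affine reflection systems, in particular those of type $BC$; to decide which of them have a reflectable base; and to describe how the reflectable bases of a given system are related to each other. We solve the first two in general, and the third whenever the bases are finite.

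Our results also correct two statements in the literature (we refer to the arXiv versions). In \cite[Theorem 3.1]{AYY}, reflectable bases of type $A_1$ are identified with the minimal strong coset spanning sets that generate the ground group. In \cite[\S\S0, 4]{APT} it is stated that in type $A_1$ and in the non-simply laced types all reflectable bases have the same cardinality. However, the affine root system of type $A_1$ has the two reflectable bases $\{\a,\a+\sg\}$ and $\{\a,\a+2\sg,\a+5\sg\}$; see Example \ref{examples}. The criteria of \cite{AYY} for reflectable {\it sets} are not affected, and they are special cases of ours.

In Section 1 we attach a vector space over $\F_2$ or $\F_3$ to each root length of an irreducible system $R$ in an abelian group $A$. These spaces define certain sets of roots, which we call {\it frames}, and a cardinal $\ind(R)$ extending the index of \cite{A}. In Section 2 we prove that a set of roots is reflectable if and only if it generates $A$ and contains a frame, and we deduce a characterization of reflectable bases; see Theorem \ref{main}. One argument covers all types. It rests on the observation that an orbit of a reflection subgroup contains every element of the right length in the group it generates.

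Section 3 deals with existence. We show that $R$ has a reflectable base if and only if $A^0\oplus(\Z/2\Z)^{(\ind(R))}$ has a minimal generating set; see Theorem \ref{exist}. Abelian groups with this property were determined by Hrbek and R\r{u}\v{z}i\v{c}ka \cite{HR}, so the criterion is explicit.

In Section 4 we study the move that replaces one root of a finite reflectable family by its reflection in another. The resulting equivalence classes are unions of Weyl group orbits. We prove that two families are equivalent if and only if they have the same number of entries in each orbit of roots and the same exterior product up to sign; see Theorem \ref{class}. The closest earlier results known to us concern Gabrielov equivalence of quadratic forms \cite{BKL,JM}. They compare Gram matrices, and hence compare families only up to isometry. For the finer Hurwitz equivalence in finite Weyl groups, see \cite{W}.

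In Section 5 we find which values of the invariants occur. For finitely generated $A$ this gives the least cardinality of a reflectable base and, if $A^0$ is infinite, all the cardinalities; see Theorem \ref{card}. We do not determine the largest cardinality when $A^0$ is finite.

\section{\bf Affine reflection systems}

Let $A$ be an abelian group with a nonzero, symmetric, positive semidefinite biadditive form $(\cdot,\cdot):A\times A\to\mathbb Q$. We write $G:=A^0$ for the radical and $x\mapsto\bar x$ for the projection onto $\bar A:=A/G$. We call $|x|:=(x,x)$ the {\it norm} of $x$, and we write $\la X\ra$ for the subgroup generated by $X$. For $\a\notin G$, set $(x,\a^\vee):=2(x,\a)/|\a|$ and $w_\a(x):=x-(x,\a^\vee)\a$.

Following \cite[Definition 1.3]{AYY}, a generating subset $R=-R$ of $A$ is an {\it affine reflection system} if, for all $\a\in\Phi:=R\setminus G$ and $\b\in R$, the set $(\b+\Z\a)\cap R$ is a string $\{\b-d\a,\dots,\b+u\a\}$ with $d,u\geq0$ and $d-u=(\b,\a^\vee)$. From now on ``root'' means an element of $\Phi$. For $\Pi\sub\Phi$, let $\w_\Pi$ be the group generated by the $w_\a$, $\a\in\Pi$, and put $\w:=\w_\Phi$. The set $\Pi$ is {\it reflectable} if $\w_\Pi\Pi=\Phi$. It is a {\it reflectable base} if, in addition, no proper subset is reflectable.

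These notions depend only on $\Phi$, and they can be tested separately on each connected component of $\Phi$. Replacing $A$ by the group that a component generates (see \cite[Proposition 1.12]{AYY}), {\it we assume throughout that $\Phi$ is connected and generates $A$}. This holds for every tame irreducible system.

The set $\bar\Phi$ consists of the nonzero roots of an irreducible locally finite root system \cite[Corollary 1.9]{AYY}, whose type and rank are called the type and rank of $R$. We use the following facts from \cite{LN}. After rescaling the form, the set of norms of roots is one of
$$\{1\},\quad\{1,2\},\quad\{1,3\},\quad\{1,4\},\quad\{1,2,4\}.$$
The roots of norm $4$ in $\bar\Phi$ are twice those of norm $1$, and they occur only in type $BC$. The elements of $\bar\Phi$ of a given norm form one orbit of the Weyl group, and they span $\mathbb Q\otimes\bar A$. In infinite rank the type is $A$, $B$, $C$, $D$ or $BC$.

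The letters $j,k$ will denote norms of roots, and $\Pi_k$ is the set of elements of $\Pi$ of norm $k$. We put
$$(p,q):=(3,3)\ \hbox{ in type }G_2,\qquad (p,q):=(2,4)\ \hbox{ otherwise.}$$
The units of $\Z/q\Z$ are $\pm1$. Since $SL_n(\Z)\to SL_n(\Z/N\Z)$ is onto for all $N$,
\begin{equation}\label{onto}
GL_n(\Z)\longrightarrow GL_n(\Z/q\Z)\ \hbox{ is onto.}
\end{equation}

We call $k$ an {\it $A_2$-norm} if $(\a,\b^\vee)=-1$ for some $\a,\b\in\Phi_k$, and an {\it $A_1$-norm} otherwise. The $A_1$-norms are those of the roots in type $A_1$, the short roots in types $B$ and $BC$, the long roots in types $C$, $B_2$ and $BC_2$, and the extra-long roots. For all of them $p=2$. Define
$$c(k,j):=\max(1,k/j)\ \ (j\ne k),\qquad
c(k,k):=\begin{cases}1&\hbox{if $k$ is an $A_2$-norm,}\\2&\hbox{if $k$ is an $A_1$-norm.}\end{cases}$$
Finally let $Q_k:=\la\Phi_k\ra$ and $Q_{>k}:=\sum_{j>k}Q_j$.

\begin{lem}\label{cartan}
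(i) If $\a\in\Phi_k$ and $\b\in\Phi_j$, then $c(k,j)$ divides $(\a,\b^\vee)$. If $j\neq k$ and $(\a,\b)\neq0$, then $(\a,\b^\vee)=\pm c(k,j)$. For every $\b\in\Phi_j$ there is $\a\in\Phi_k$ with $(\a,\b^\vee)=c(k,j)$.

(ii) The number $c(k,j)$ divides $q$, and it divides $c(k,h)c(h,j)$ for every norm $h$. The product $c(k,j)c(j,k)$ is at most $4$, and it is divisible by $p$ unless $k=j$ is an $A_2$-norm.

(iii) $c(k,j)Q_j\sub Q_k$. In particular $Q_1=A$, and $Q_j\sub Q_k$ for $j>k$.
\end{lem}

\proof For non-orthogonal roots, the integers $(\a,\b^\vee)$ and $(\b,\a^\vee)$ have ratio $k/j$ and product at most $4$. This gives the first two claims of (i). The third follows from the spanning and transitivity properties of $\bar\Phi$. Part (ii) is immediate from the list of norms. For (iii), take $\a,\b$ as in the last claim of (i); then $c(k,j)\b=\a-w_\b\a\in Q_k$.\qed

\medskip
We now set
\begin{equation}\label{H}
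H_k:=pA+Q_{>k}\quad(k\ne4),\qquad H_4:=2H_1.
\end{equation}
Applying Lemma \ref{cartan}(iii) to each of the five sets of norms, we get
\begin{equation}\label{H2}
qA\sub H_k=pQ_k+\sum_{j\neq k}c(k,j)Q_j\sub Q_k.
\end{equation}
Thus $V_k:=Q_k/H_k$ is a vector space over $\F_p$. We also need
$$M_k:=\sum_jc(k,j)Q_j=\begin{cases}Q_k&\hbox{if $k$ is an $A_2$-norm,}\\H_k&\hbox{if $k$ is an $A_1$-norm.}\end{cases}$$
The space $V_k$ maps onto $U_k:=(pA+Q_k)/(pA+Q_{>k})$, and $V_k=U_k$ if $k\ne4$. For an $A_1$-norm $k$, let $\OO_k$ be the image of $\Phi_k$ in $V_k$.

\begin{DEF}\label{frame}
(i) A {\it frame} is a set $Y\sub\Phi$ such that $Y_k$ maps bijectively onto a basis of $V_k$ for each $A_2$-norm $k$, and bijectively onto $\OO_k$ for each $A_1$-norm $k$.

(ii) The {\it index} of $R$ is the cardinal
$$\ind(R):=\sum_{k\ {\rm an}\ A_1\hbox{-}{\rm norm}}\dim\ker\big(\F_2^{(\OO_k)}\longrightarrow U_k\big),$$
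where $\F_2^{(\OO_k)}$ is the vector space with basis $\OO_k$ and the map is the natural one.
\end{DEF}

For reduced extended affine root systems this is the index of \cite{A}; compare the list in \cite[\S1]{APT}.

\begin{lem}\label{index}
A frame $Y$ spans $A/pA$, and the linear relations among its elements in $A/pA$ form a space of dimension $\ind(R)$.
\end{lem}

\proof Filter $\F_p^{(Y)}$ by the spans of the sets $\bigcup_{j\geq k}Y_j$, and filter $A/pA$ by the images of the $Q_k$. The natural map respects these finite filtrations. Its graded pieces $\F_p^{(Y_k)}\to U_k$ are onto. Hence the map is onto, and the dimension of its kernel is the sum of the dimensions of their kernels. For an $A_2$-norm $k$ we have $U_k=V_k$, so the corresponding kernel is zero.\qed

\section{\bf Characterization of reflectable bases}

The next two lemmas adapt the classical proof that the shortest vectors of a root lattice are roots.

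\begin{lem}\label{orbit}
Let $\a\in\Pi\sub\Phi$ and $O:=\w_\Pi\a$. Then $O=\{x\in\la O\ra\mid |x|=|\a|\}$.
\end{lem}

\proof We have $O=-O$, and $w_\b\in\w_\Pi$ for $\b\in O$. Let $T:=\{\sg\in G\mid\a+\sg\in O\}$. Since $\w$ fixes $G$ pointwise, for every $\b\in O$ and $\sg\in G$ we have $\b+\sg\in O$ if and only if $\sg\in T$. It follows that $T$ is a subgroup.

Let $x\in\la O\ra$, and write $x=\sg+\b_1+\dots+\b_m$ with $\sg\in T$, $\b_i\in O$ and $m$ least. Suppose that $(\b_r,\b_s)<0$ for some $r\neq s$. The two roots have equal norms, so $(\b_r,\b_s^\vee)$ is $-1$ or $-2$. In the first case $\b_r+\b_s=w_{\b_s}\b_r\in O$. In the second case $\b_r+\b_s\in G$, and then $\b_r+\b_s\in T$ because $\b_r$ and $-\b_s$ lie in $O$. Both cases contradict the choice of $m$. Hence $|x|\geq m|\a|$. If $|x|=|\a|$, then $m=1$ and $x\in O+T=O$.\qed

\medskip
Put $\mu(k,j):=\max(1,k/j)$ for all $j$ and $k$, and $Q_k(\Pi):=\sum_j\mu(k,j)\la\Pi_j\ra$.

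\begin{lem}\label{down}
If $Q_k(\Pi)=Q_k$ for all $k$, then $\w_\Pi\Pi$ projects onto $\bar\Phi$.
\end{lem}

\proof Fix $k$. For $\b\in\w_\Pi\Pi$ put $\b^*:=\mu(k,|\b|)\bar\b$, and let $X$ be the set of these elements. The set $X$ is stable under its own reflections. Its Cartan numbers
$$(\b^*,(\g^*)^\vee)=\mu(k,|\b|)\,(\b,\g^\vee)/\mu(k,|\g|)$$
are integers, because $\mu(|\b|,|\g|)$ divides $(\b,\g^\vee)$. So if $x,y\in X$ and $(x,y)<0$, then either one of the two Cartan numbers is $-1$ and $x+y\in X$, or both are $-2$ and $x+y=0$. Moreover $|\b^*|\geq k$, with equality only if $|\b|=k$.

Let $\a\in\Phi_k$. By hypothesis $\bar\a$ is a sum of elements of $X$. In a shortest such sum the terms have non-negative inner products, so $k=|\bar\a|$ is at least the sum of their norms. Hence there is just one term $\b^*$, and $|\b|=k$. Thus $\bar\a=\bar\b$.\qed

\begin{thm}\label{main}
Let $\Pi\sub\Phi$.

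(i) $\Pi$ is a reflectable set if and only if it generates $A$ and contains a frame.

(ii) A reflectable set $\Pi$ is a reflectable base if and only if every $\a\in\Pi$ with $\a\in\la\Pi\setminus\{\a\}\ra$ belongs to all the frames contained in $\Pi$.
\end{thm}

\proof Part (ii) follows by applying (i) to the sets $\Pi\setminus\{\a\}$. For (i), note that $\Pi$ contains a frame exactly when $\Pi_k$ spans $V_k$ for each $A_2$-norm $k$ and $\Pi_k$ maps onto $\OO_k$ for each $A_1$-norm $k$.

Let $\Pi$ be reflectable. Clearly $\la\Pi\ra=A$. If $\a\in\Phi_k$ and $\b\in\Pi_j$, then $w_\b\a-\a\in c(k,j)\Z\b$. By (\ref{H2}), this element lies in $H_k$ unless $j=k$ is an $A_2$-norm, in which case it lies in $\la\Pi_k\ra$. Since $\Phi_k=\w_\Pi\Pi_k$, the set $\Pi$ contains a frame.

Conversely, suppose that $\Pi$ generates $A$ and contains a frame.

\underline{Step 1.} {\it $Q_k(\Pi)=Q_k$ for all $k$.} The inclusion $Q_k(\Pi)\sub Q_k$ and the case $k=1$ are clear. We have $Q_k=\la\Pi_k\ra+H_k$ and $H_k\sub pA+Q_{>k}$. Descending induction on $k$ gives
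$$pA+Q_k=pA+\sum_{j\geq k}\la\Pi_j\ra.$$
For $k=p$, the left side is $Q_p$ and the right side is $Q_p(\Pi)$. If $4$ is a norm, the same formula gives $H_1=2A+\la\Pi_2\ra+\la\Pi_4\ra$. Hence $Q_4=\la\Pi_4\ra+2H_1=Q_4(\Pi)$.

\underline{Step 2.} Since $c(k,h)$ divides $c(k,j)\mu(j,h)$, substituting $Q_j=Q_j(\Pi)$ in the definition of $M_k$ gives
\begin{equation}\label{M}
M_k=\sum_hc(k,h)\la\Pi_h\ra.
\end{equation}

\underline{Step 3.} By Lemma \ref{down}, every $\Pi_k$ is nonempty and $\w_\Pi$ induces the whole Weyl group of $\bar\Phi$. Let $\a\in\Pi_k$ and $O:=\w_\Pi\a$, so that $\bar O=\bar\Phi_k$. For $\b\in\Pi_h$, Lemma \ref{cartan}(i) gives $\g\in O$ with $(\g,\b^\vee)=c(k,h)$. Then $c(k,h)\b=\g-w_\b\g\in\la O\ra$. By (\ref{M}) we get $M_k\sub\la O\ra$. Also $O\sub\a+M_k$, by Lemma \ref{cartan}(i). Lemma \ref{orbit} now yields
\begin{equation}\label{orb}
\w_\Pi\a=\{x\in\a+M_k\mid |x|=k\}.
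\end{equation}
For an $A_2$-norm this set is $\Phi_k$. For an $A_1$-norm it is $\Phi_k\cap(\a+H_k)$, and these sets cover $\Phi_k$ as $\a$ runs through $\Pi_k$. Thus $\w_\Pi\Pi=\Phi$.\qed

\medskip
Taking $\Pi=\Phi$ in (\ref{orb}) describes the orbits of $\w$. For extended affine root systems these are known; see for instance \cite{Ho}.

\begin{cor}\label{orbits}
For an $A_2$-norm $k$, the set $\Phi_k$ is one $\w$-orbit. For an $A_1$-norm $k$, the orbits in $\Phi_k$ are the fibres of $\Phi_k\to\OO_k$. For $\a\in\Phi_k$ and $\sg\in G$, we have $\a+\sg\in\w\a$ if and only if $\sg\in T_k:=M_k\cap G$. In particular $\a+qG\sub\w\a$.
\end{cor}

\begin{rem}
In the simply laced types of rank at least $2$, the theorem says that reflectable sets are just generating sets. In type $BC$ of rank at least $3$, a generating set is reflectable if and only if the following three conditions hold. Its short roots represent all classes of short roots modulo $Q_2$, its long roots span $Q_2/(2A+Q_4)$, and its extra-long roots represent all classes of extra-long roots modulo $2Q_2$.
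\end{rem}

\begin{exa}\label{examples}
(i) Let $A=\Z\a\oplus\Z\sg$, $G=\Z\sg$ and $\Phi=\pm\a+\Z\sg$. The set $\{\a,\a+2\sg,\a+5\sg\}$ generates $A$ and meets both classes of roots modulo $2A$, so it is reflectable. Its two-element subsets generate subgroups of indices $2$, $3$ and $5$. Hence it is a reflectable base, although two of its elements are congruent modulo $2A$.

(ii) A set of roots of a reduced finite root system is reflectable when it generates the root lattice and its coroots generate the coroot lattice \cite{BW}. This fails in type $BC$, even for sets that meet every orbit. For $\ell\geq3$, let $\Phi$ consist of the elements $\pm\ep_i+n\sg$, $\pm\ep_i\pm\ep_j+n\sg$ and $\pm2\ep_i+2n\sg$, where $1\leq i\neq j\leq\ell$ and $n\in\Z$. Delete the long roots with $n$ odd. The remaining set meets every orbit and gives the same two lattices, but it is stable under its own reflections.
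\end{exa}

\section{\bf Existence of reflectable bases}

A {\it section} is a set $\Delta\sub\Phi$ which projects bijectively onto a basis of $\bar A$ and for which $\w_\Delta\Delta$ projects onto $\bar\Phi\setminus\bar\Phi_4$. In finite rank, any lift of a simple system is a section.

Given a section $\Delta$, we have $A=\la\Delta\ra\oplus G$. Let $\dot\Phi$ be the preimage of $\bar\Phi$ in $\la\Delta\ra$. Every root has a unique expression $\g+\sg$ with $\g\in\dot\Phi$ and $\sg\in G$. Applying an element of $\w_\Delta$, we can change $\g$ into any element of $\dot\Phi$ of the same norm without changing $\sg$. For $\d\in\Delta$, let $f_\d:A\to\Z$ be the homomorphism with $f_\d(\d)=1$ that vanishes on $G$ and on $\Delta\setminus\{\d\}$.

\begin{lem}\label{section}
(i) If the rank is infinite, every reflectable set contains a section.

(ii) If $\Pi\sub\Phi$ contains a section $\Delta$ and a frame, then it contains a frame $Y\supseteq\Delta$.
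\end{lem}

\proof (i) Use the standard coordinates $\ep_i$, $i\in I$, for $\bar\Phi$, and let $\Pi$ be reflectable. Join $i$ to $j$ when $\bar\Pi$ contains a root $\pm\ep_i\pm\ep_j$. The Weyl group permutes $I$ transitively, so this graph is connected. Choose a spanning tree, and one root of $\Pi$ for each of its edges. After changing the signs of some $\ep_i$, the chosen roots project to roots $\pm(\ep_i-\ep_j)$. These form a reflectable set and a lattice basis for the system of type $A$ on $I$. In type $A$ we are done. Otherwise add one more element of $\Pi$: a short root in types $B$ and $BC$, a long root in type $C$, and a root projecting to some $\pm(\ep_i+\ep_j)$ in type $D$.

(ii) It suffices to show that $\Delta_k$ is linearly independent in $V_k$. Let $\d\in\Delta_k$, and let $\b$ be a root with $|\b|>k$. If $|\b|=4$, then $f_\d(\b)$ is even. Otherwise $\bar\b$ arises from the image of some $\d'\in\Delta\setminus\{\d\}$ by reflections based on $\Delta$. Only $w_\d$ changes the value of $f_\d$, and it does so by multiples of $c(|\b|,k)=p$. Thus $f_\d(H_k)\sub p\Z$, and the independence follows.\qed

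\medskip
We need two lemmas on abelian groups. The first is presumably well known.

\begin{lem}\label{lift}
Let $F$ be a free abelian group, and let $(f_i)_{i\in I}$ map to a basis of $F/pF$. Then $F$ has a basis $(f_i')_{i\in I}$ with $f_i'\in f_i+qF$.
\end{lem}

\proof The $f_i$ also give a basis of the $\Z/q\Z$-module $F/qF$. We first show that any primitive $e\in F$ lies in a direct summand with a basis consisting of finitely many elements $f_i'\in f_i+qF$. Choose finitely many $f_i$ whose span $U$ in $F/qF$ contains the class of $e$. Choose a direct summand $E$ of finite rank containing $e$ and these $f_i$. The image of $U$ is a free direct summand of $(E/\Z e)\otimes\Z/q\Z$. By (\ref{onto}), it is the reduction of a direct summand $E_1/\Z e$ of $E/\Z e$. Then $E_1/qE_1=U$, and (\ref{onto}) gives the required basis of $E_1$.

If $F$ is countable, we repeat this construction, each time in the quotient by the summand already obtained, until a list of generators of $F$ is exhausted. A lift found in the quotient can be represented by an element of $f_i+qF$. This proves the countable case.

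In general, let $(e_s)_{s\in S}$ be a basis of $F$, and write $F_{S'}:=\la e_s\mid s\in S'\ra$. By Zorn's lemma there is a maximal family of lifts $(f_i')_{i\in I'}$ which is a basis of some $F_{S'}$. Suppose that $S'\ne S$. Start from an element of $S\setminus S'$. Alternately adjoin the indices $i$ needed to express the chosen $e_s$ modulo $q$, and the indices $s$ needed to express the chosen $f_i$. This produces countable sets $I''$ and $S''$ such that the $f_i$, $i\in I''\setminus I'$, give a basis of $F_{S'\cup S''}/F_{S'}$ modulo $q$. The countable case then contradicts maximality.\qed

\begin{lem}\label{mingen}
Let $(y_i)_{i\in I}$ be a family in $G$ that spans $G/pG$, with a space of linear relations of dimension $\varepsilon$. The following are equivalent.

(a) $G\oplus(\Z/p\Z)^{(\varepsilon)}$ has a minimal generating set.

(b) There are $y_i'\in y_i+qG$ such that $G/\la y_i'\mid i\in I\ra$ has a minimal generating set.
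\end{lem}

\proof First let $\varepsilon=0$, and assume (b). Since $G=\la y_i'\ra+pG$, a minimal generating set of the quotient lifts to a subset of $pG$. Together with the $y_i'$, this subset generates $G$. It does so minimally, since each $y_i'$ is needed modulo $p$.

Now assume (a). Let $X$ be a minimal generating set of $G$, and let $X_0\sub X$ be a basis of $G/pG$. Then $X\setminus X_0$ gives a minimal generating set of $G/\la X_0\ra$. Let $F$ be free on $X_0$, with the natural map $\pi:F\to G$. As $G=\pi(F)+qG$, there are $f_i\in F$ with $\pi(f_i)\in y_i+qG$. They form a basis of $F/pF\cong G/pG$. Take $f_i'$ as in Lemma \ref{lift}. The elements $y_i':=\pi(f_i')$ generate $\la X_0\ra$, which proves (b).

In general, write $I=I_0\uplus I_1$, where the $y_i$, $i\in I_0$, form a basis of $G/pG$. Then $I_1$ has cardinality $\varepsilon$. Put $G':=G\oplus\bigoplus_{i\in I_1}(\Z/p\Z)e_i$. The elements $y_i$ $(i\in I_0)$ and $y_i+e_i$ $(i\in I_1)$ form a basis of $G'/pG'$, and $qG'=qG$. The case $\varepsilon=0$ holds for any abelian group. Applied to $G'$, it shows that (a) holds if and only if, for some $y_i'\in y_i+qG$, the group
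$$G'/\la y_i'\ (i\in I_0),\ y_i'+e_i\ (i\in I_1)\ra\cong G/\la y_i'\ (i\in I_0),\ py_i'\ (i\in I_1)\ra$$
has a minimal generating set. Fix the $y_i'$ for $i\in I_0$, and let $D$ be the quotient of $G$ by these elements. Then $pD=D$. So for $i\in I_1$, both $y_i'$ and $py_i'$ range over all of $D$ as $y_i'$ ranges over $y_i+qG$. The displayed groups are therefore the same as the groups in (b).\qed

\begin{thm}\label{exist}
The system $R$ has a reflectable base if and only if the abelian group $A^0\oplus(\Z/2\Z)^{(\ind(R))}$ has a minimal generating set.
\end{thm}

\proof For a section $\Delta$, a {\it complement} of $\Delta$ will mean a set $\Sigma\sub\Phi\setminus\Delta$ that is minimal subject to $\Delta\cup\Sigma$ being reflectable.

\underline{Step 1.} {\it A reflectable base exists if and only if some section has a complement.} Let $\Pi$ be a reflectable base. In infinite rank it contains a section $\Delta$, and $\Pi\setminus\Delta$ is a complement. In finite rank, take any section $\Delta$ and a finite $\Pi'\sub\Pi$ with $\Delta\sub\w_{\Pi'}\Pi'$. No element of $\Pi\setminus\Pi'$ lies in $\Delta$ or can be omitted from $\Delta\cup\Pi$. Omitting superfluous elements of $\Pi'$ one at a time, we reach a complement.

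Conversely, let $\Sigma$ be a complement of $\Delta$. It remains one if its elements are replaced by $\w_\Delta$-conjugates. So we may assume that $\bar\Sigma$ is finite, and hence lies in $\la\bar\Delta'\ra$ for a finite $\Delta'\sub\Delta$. Then no element of $\Sigma$ or of $\Delta\setminus\Delta'$ can be omitted from $\Delta\cup\Sigma$. Omitting superfluous elements of $\Delta'$ gives a reflectable base.

\underline{Step 2.} {\it A section $\Delta$ has a complement if and only if $A/\la Y\ra$ has a minimal generating set for some frame $Y\supseteq\Delta$.} If $\Sigma$ is a complement, choose a frame $Y$ with $\Delta\sub Y\sub\Delta\cup\Sigma$. By Theorem \ref{main}, $\Sigma\setminus Y$ gives a minimal generating set of $A/\la Y\ra$.

Conversely, let such a frame $Y$ be given. By Lemma \ref{index}, $A/\la Y\ra$ is a $p$-divisible quotient of $G$. So its minimal generating set lifts to a set $X\sub qG$. Fix $\d\in\Delta$ and put $\Sigma:=(Y\setminus\Delta)\cup(\d+X)$. This is a set of roots by Corollary \ref{orbits}, and $\Delta\cup\Sigma$ is reflectable by Theorem \ref{main}. Each element of $\d+X$ is needed to generate $A$. Each element of $Y\setminus\Delta$ is needed to have a frame, because $\d+X\sub\d+H_{|\d|}$. Thus $\Sigma$ is a complement.

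\underline{Step 3.} Let $Y\supseteq\Delta$ be a frame, and write the elements of $Y\setminus\Delta$ as $\g_i+y_i$ with $\g_i\in\dot\Phi$ and $y_i\in G$. Then $A/\la Y\ra\cong G/\la y_i\ra$. By Lemma \ref{index}, the $y_i$ span $G/pG$ with a space of relations of dimension $\ind(R)$. Changing the $y_i$ modulo $qG$ gives another frame containing $\Delta$. The theorem now follows from Steps 1 and 2 and Lemma \ref{mingen}, since $\ind(R)=0$ when $p=3$.\qed

\begin{rem}
Let $B$ be an abelian group of cardinality $\kappa$ which is not finitely generated, and let $tB$ be its torsion subgroup. By \cite{HR}, $B$ has a minimal generating set if and only if one of the following holds:
\begin{itemize}
\item $\dim B/rB=\kappa$ for two different primes $r$;
\item $\dim tB/r(tB)=\kappa$ for some prime $r$;
\item for every finitely generated $C\sub B$, those of the cardinals $\dim B/(rB+C)$, $r$ prime, that are less than $\kappa$ have sum $\kappa$.
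\end{itemize}
So there is no reflectable base when $G=\mathbb Q$. For a less obvious example, let $G$ be the direct sum of $\aleph_0$ copies of the localization $\Z_{(2)}$, and let $\Phi=\dot\Phi+G$. In type $A_2$ the index is $0$ and there is no reflectable base. In type $A_1$ the index is $\aleph_0$ and there is one.
\end{rem}

\section{\bf Classification of finite reflectable sets}

By Theorem \ref{main}, a finite reflectable set exists if and only if $A$ is finitely generated, and then all reflectable bases are finite. {\it From now on $A$ is finitely generated}, and $\ell$ is the rank of $R$.

A {\it family} is a finite sequence $\Pi=(\a_1,\dots,\a_n)$ of roots, with repetitions allowed. A {\it move} either permutes the entries or replaces one entry $\a_r$ by $w_{\a_s}\a_r$. We allow $r=s$, which changes a sign. We write $\Pi\sim\Pi'$ if the two families are connected by moves. Moves are reversible and preserve $\w_\Pi\Pi$; compare \cite[Lemma 1.21]{AYY}. They also preserve the number of entries in each $\w$-orbit and, up to sign, the element
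$$\wedge\Pi:=\a_1\wedge\dots\wedge\a_n\in\textstyle\bigwedge^nA.$$

We begin with some linear algebra, in which $m$-tuples are written as columns. The following lemma is the known classification of generating tuples of abelian groups \cite{DG,O}. We include a proof of the form that we need.

\begin{lem}\label{abelian}
Let $x=(x_1,\dots,x_m)$ generate an abelian group $B$, and let $d\geq0$ be the greatest common divisor of all coefficients of all relations among the $x_i$. Then $\bigwedge^mB\cong\Z/d\Z$, with generator $\wedge x$. If $y$ is another generating $m$-tuple and $\wedge y=\pm\wedge x$, then $y=gx$ for some $g\in GL_m(\Z)$.
\end{lem}

\proof By the Smith normal form we may assume that $B=\bigoplus\la x_i\ra$ with $\la x_i\ra\cong\Z/d_i\Z$ and $d=d_1\mid d_2\mid\dots\mid d_m$. This proves the first claim.

Write $y=Px$. We may perform row operations on $P$, and we may change its $i$-th column modulo $d_i$. Suppose that $i\geq2$ and that columns $i+1,\dots,m$ are those of the identity matrix. Since $y$ generates the quotient $(\Z/d_i\Z)^{m-i+1}$ of $B$, the first $i$ entries of column $i$ generate the unit ideal modulo $d_i$. As $i\geq2$, we can make them coprime by changing them modulo $d_i$. Row operations then turn column $i$ into that of the identity matrix, without changing the later columns. In the end $P_{11}=\det P\equiv\pm1\pmod{d_1}$, and we may replace $P_{11}$ by $\pm1$.\qed

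\medskip
Fix norms $k_1,\dots,k_m$, put $c_{ih}:=c(k_i,k_h)$, and let
$$\RR:=\{g\in M_m(\Z)\mid g_{ih}\in c_{ih}\Z\hbox{ for all }i\neq h\}.$$
This is a ring by Lemma \ref{cartan}(ii). The {\it elementary operations} on an $m$-tuple $x$, or on the rows of a matrix, are $x_i\mapsto-x_i$ and $x_i\mapsto x_i\pm c_{ih}x_h$ for $h\neq i$.

\begin{lem}\label{euclid}
Every $g\in\RR$ with $\det g=\pm1$ is reduced to the identity matrix by elementary operations.
\end{lem}

\proof Put distinct indices $i,h$ in the same block if $k_i=k_h$ is an $A_2$-norm. Suppose that a cycle of a permutation passes through indices $i,h$ in different blocks. By Lemma \ref{cartan}(ii), the corresponding term of $\det g$ is divisible by $c_{ih}c_{hi}$, and hence by $p$. So every diagonal block of $g$ is invertible modulo $p$.

Let $x$ be the first column of $g$. By the Euclidean algorithm within the block of $1$, we arrange that $x_1$ is prime to $p$ and that $x_i=0$ for the other indices $i$ in this block.

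Let $i$ lie outside the block, and put $a:=c_{1i}$ and $b:=c_{i1}$. The operations $x_1\mapsto x_1\pm ax_i$ and $x_i\mapsto x_i\pm bx_1$ keep $x_i$ in $b\Z$. Since $p\mid ab$, they also keep $x_1$ prime to $p$. Apply them as long as they decrease the sum of the absolute values $u$ of $x_1$ and $v$ of $x_i$. If we stop with $v\neq0$, then $2u\leq av$ and $2v\leq bu$. As $ab\leq4$, this forces $ab=4$, $p=2$ and $2u=av\in4\Z$. Then $x_1$ is even, a contradiction. So we stop with $x_i=0$.

Doing this for each $i$, and changing a sign if necessary, we make the first column $(1,0,\dots,0)^t$. By induction on $m$, we reduce the lower right $(m-1)\times(m-1)$ submatrix to the identity. Finally we clear the first row, using $g_{1h}\in c_{1h}\Z$.\qed

\begin{pro}\label{trans}
Let $\sg$ and $\sg'$ be generating $m$-tuples of $G$ with $\RR\sg=\RR\sg'$ and $\wedge\sg=\pm\wedge\sg'$. Then $\sg'$ is obtained from $\sg$ by elementary operations.
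\end{pro}

\proof By Lemma \ref{euclid}, it suffices to find $g\in\RR$ with $\det g=\pm1$ and $g\sg=\sg'$. Write $\sg'=P\sg$ and $\sg=P'\sg'$ with $P,P'\in\RR$. Let $K\sub\Z^m$ be the group of rows $v$ with $v\sg=0$, and let $d$ be the greatest common divisor of all their entries. By Lemma \ref{abelian}, $\det P\equiv\pm1\pmod d$. If $d=0$ we take $g=P$. So let $d>0$.

\underline{Step 1.} {\it We may assume that $\det P$ is prime to $p$.} The left ideal $J:=\{X\in\RR\mid X\sg=0\}$ contains $1-P'P$, so $\RR P+J=\RR$. Bass's theorem \cite[(20.9)]{L} says that if $S$ is a semilocal ring, $a\in S$, and $J'$ is a left ideal with $Sa+J'=S$, then $a+J'$ contains a unit. Apply it to the finite ring $\RR/p\RR$, and change $P$ by an element of $J$.

\underline{Step 2.} {\it We may assume that $\det P\equiv1\pmod{qd}$.} After changing the sign of $\sg_1'$ if necessary, we have $\det P=1+ds$ with $s\in\Z$. Choose $v\in\Z^m\setminus p\Z^m$ with $dv\in K$. Among the indices $i$ with $p\nmid v_i$, choose one with $k_i$ least. Then choose $t\in\Z$ with
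$$s+tv_i\det P\equiv0\pmod q.$$
Let $X$ be the matrix whose $i$-th row is $tdv$ and whose other rows are zero.

We claim that $X\in\RR$. Suppose that $p=3$. Then $c_{ih}=1$ for $k_h\geq k_i$, while $3\mid v_h$ for $k_h<k_i$. Suppose that $p=2$. Then $td$ is even: if $d$ is odd, then $s$ is even because $\det P$ is odd, and so $t$ is even. Now $c_{ih}\mid2$ for $k_h\geq k_i$, while $4\mid tdv_h$ for $k_h<k_i$. This proves the claim.

The matrix $P(1+X)\in\RR$ still sends $\sg$ to $\sg'$. Its determinant is $1+d(s+tv_i\det P)$, which is congruent to $1$ modulo $qd$.

\underline{Step 3.} Let $B:=\Z^m/qK$, and let $C$ be the quotient of $B$ by the rows of $P$. These rows generate $\Z^m/K$, so $C$ is a quotient of $K/qK$ and $qC=0$. Also $C=qC$, because $\det P$ is prime to $q$. Thus the rows of $P$ generate $B$. By Step 2, their exterior product in $\bigwedge^mB\cong\Z/qd\Z$ equals that of the standard basis. Lemma \ref{abelian} gives $g\in GL_m(\Z)$ such that all rows of $g-P$ lie in $qK$. Then $g\in\RR$ and $g\sg=\sg'$.\qed

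\medskip
We return to roots. Consider a family $(\Delta,\a_1,\dots,\a_m)$ that begins with an ordered section $\Delta$. Write $\a_i=\g_i+\sg_i$ with $\g_i\in\dot\Phi$ and $\sg_i\in G$, and let $k_i:=|\a_i|$. If the family is reflectable, then $\sg=(\sg_i)$ generates $G$, and projecting (\ref{M}) to $G$ gives
\begin{equation}\label{T}
T_k\sub\sum_{h=1}^mc(k,k_h)\Z\sg_h.
\end{equation}

\begin{lem}\label{fixed}
(i) Moves that leave $\Delta$ unchanged can replace each $\g_i$ by any element of $\dot\Phi$ of the same norm, and can perform any elementary operation on $\sg$.

(ii) Let $\Pi=(\Delta,\a_1,\dots,\a_m)$ and $\Pi'=(\Delta,\a_1',\dots,\a_m')$ be reflectable. If $\a_i'\in\w\a_i$ for all $i$ and $\wedge\Pi=\pm\wedge\Pi'$, then $\Pi\sim\Pi'$.
\end{lem}

\proof (i) The first claim follows by applying $\w_\Delta$ to $\a_i$. Combined with a sign change, it gives the operation $\sg_i\mapsto-\sg_i$. Next arrange that $(\g_i,\g_h^\vee)=\mp c_{ih}$. Then $w_{\a_h}\a_i=w_{\g_h}\g_i+\sg_i\pm c_{ih}\sg_h$, which gives the other operations.

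(ii) By (i) we may assume that $\a_i'=\g_i+\sg_i'$. Then $\sg_i'-\sg_i\in T_{k_i}$ by Corollary \ref{orbits}, so $\sg'\in\RR\sg$ by (\ref{T}). By symmetry $\RR\sg=\RR\sg'$. Since $A=\la\Delta\ra\oplus G$, exterior multiplication by $\wedge\Delta$ embeds $\bigwedge^mG$ in $\bigwedge^{\ell+m}A$, and it sends $\wedge\sg$ to $\wedge\Pi$. Hence $\wedge\sg=\pm\wedge\sg'$. Now apply Proposition \ref{trans} and (i).\qed

\medskip
Fix a simple system of $\bar\Phi$, with height function ${\rm ht}$. The next lemma uses the usual reduction to the canonical generators of a reflection subgroup \cite{D}.

\begin{lem}\label{simple}
Every reflectable family is equivalent to one in which each entry projects to a simple root or to twice a simple root, and each simple root occurs.
\end{lem}

\proof In the given class, choose a family whose entries project to positive roots and whose total height is least. Suppose that two entries $\a,\b$ have non-proportional images, with $(\a,\b)>0$ and $|\a|\geq|\b|$. Then $w_\a\b=\b-\a$ and $w_\b\a=\a-r\b$ with $1\leq r\leq3$. If ${\rm ht}\,\bar\a<2\,{\rm ht}\,\bar\b$, then replacing $\b$ by the positive one of $\pm(\b-\a)$ lowers the total height. Otherwise, replacing $\a$ by the positive one of $\pm(\a-r\b)$ lowers it. So no such pair exists.

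Thus the images of the entries lie on rays that make pairwise non-acute angles, and their reflections generate the Weyl group of $\bar\Phi$. By \cite[Theorem 4.4]{D}, positive roots with these two properties give exactly the simple reflections. In type $BC$ the family has an entry of norm $1$, so the short simple root itself occurs.\qed

\begin{thm}\label{class}
Two reflectable families $\Pi$ and $\Pi'$ are equivalent if and only if they have the same number of entries in each $\w$-orbit and $\wedge\Pi=\pm\wedge\Pi'$. The second condition follows from the first if $A$ is free, or if $A$ can be generated by fewer elements than $\Pi$ has entries.
\end{thm}

\proof We have already noted that the conditions are necessary. The last assertion holds because $\wedge\Pi$ and $\wedge\Pi'$ both generate $\bigwedge^nA$, which is $\Z$ or $0$ in those cases. Assume now that both conditions hold.

\underline{Step 1.} Put both families in the form of Lemma \ref{simple}. Simple roots of equal norm form a connected subdiagram. So for an $A_1$-norm $k\ne4$ there is just one simple root of norm $k$, and all entries of norm $k$ lie over it. For an $A_2$-norm, all roots of that norm are conjugate. After permuting entries, we may therefore assume that
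$$\Pi=(\Delta,\a_1,\dots,\a_m),\qquad\Pi'=(\Delta',\a_1',\dots,\a_m'),$$
where $\Delta$ and $\Delta'$ lift the ordered simple system, and corresponding entries of $\Pi$ and $\Pi'$ lie in the same $\w$-orbit. Write $\a_h=\g_h+\sg_h$ relative to $\Delta$.

\underline{Step 2.} Let $\TT$ be the group of homomorphisms $\varphi:\bar A\to G$ with $\varphi(\bar\d)\in T_{|\d|}$ for all $\d\in\Delta$. It acts on $A$ by the isometries $\tau_\varphi(x):=x+\varphi(\bar x)$. We claim that $\tau_\varphi$ preserves each $\w$-orbit in $\Phi$.

For $\d\in\Delta$ we have $\tau_\varphi\d\in\w\d$. Hence $\tau_\varphi\w_\Delta\tau_\varphi^{-1}\sub\w$, and so $\tau_\varphi\b\in\w\b$ for all $\b\in\w_\Delta\Delta$. Thus $\varphi(\bar\Phi_k)\sub T_k$ for $k\neq4$. Moreover $\varphi(\bar\Phi_4)\sub2T_1\sub T_4$ by (\ref{H}). The claim follows from Corollary \ref{orbits}.

Consequently $\TT$ acts on the equivalence classes of reflectable families. Also $\wedge\tau_\varphi\Pi=\wedge\Pi$, since $\varphi$ takes its values in $G=\la\sg_1,\dots,\sg_m\ra$.

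\underline{Step 3.} {\it Let $\d\in\Delta$, $1\leq h\leq m$ and $c:=c(|\d|,k_h)$. There are moves that take $\Pi$ to a family in which $\d$ is replaced by $\d+c\sg_h$ or $\d-c\sg_h$, the rest of $\Delta$ is unchanged, and every entry is in the same orbit as before.}

If $|\d|=k_h$ is an $A_2$-norm, move $\a_h$ to $\d+\sg_h$ and interchange this entry with $\d$.

In the other cases we find $\g\in\dot\Phi$ of norm $k_h$, with $(\d,\g^\vee)=\pm c$, such that either $\g\in\{\d,2\d\}$ or $w_\g\in\w_{\Delta\setminus\{\d\}}$.
\begin{itemize}
\item If $|\d|=k_h$, take $\g=\d$.
\item If $k_h\neq|\d|$ and $k_h\neq4$, choose a connected component of $\Delta\setminus\{\d\}$ containing a root of norm $k_h$. In the subsystem it generates, the roots of norm $k_h$ span the same rational space as the component. So one of them is not orthogonal to $\d$; take it for $\g$.
\item If $k_h=4$, take $\g=2\d$ when $|\d|=1$. Otherwise take twice a root of norm $1$ found as in the previous case.
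\end{itemize}
Move $\a_h$ to $\g+\sg_h$ and reflect $\d$ in it. This gives $w_\g\d\mp c\sg_h$. Then change the sign of this entry if $\g\in\{\d,2\d\}$, and apply $w_\g$ to it otherwise.

\underline{Step 4.} The family obtained in Step 3 begins with $\tau_\varphi\Delta$, where $\varphi\in\TT$ sends $\bar\d$ to $\pm c\sg_h$ and the other simple roots to $0$. By Step 2 and Lemma \ref{fixed}(ii), that family is equivalent to $\tau_\varphi\Pi$. Thus $\varphi$ fixes the class of $\Pi$. By (\ref{T}), these elements $\varphi$ generate $\TT$, so all of $\TT$ fixes the class of $\Pi$.

Finally, Step 1 and Corollary \ref{orbits} give $\varphi\in\TT$ with $\tau_\varphi\Delta=\Delta'$. Using Lemma \ref{fixed}(ii) once more, we get $\Pi\sim\tau_\varphi\Pi\sim\Pi'$.\qed

\section{\bf Cardinalities of reflectable bases}

We write $d(B)$ for the least number of generators of an abelian group $B$, so that $d(A)=\ell+d(G)$. For a $\w$-orbit $O\sub\Phi_k$, let $b_O:=\dim V_k$ if $k$ is an $A_2$-norm, and $b_O:=1$ otherwise. Every frame has exactly $b_O$ elements in $O$. By Lemma \ref{index},
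$$\sum_Ob_O=\dim(A/pA)+\ind(R).$$
The following result completes the classification.

\begin{pro}\label{real}
Let integers $n_O$ be given, one for each orbit, and let $n$ be their sum. There is a reflectable family with $n_O$ entries in each $O$ if and only if $n\geq d(A)$ and $n_O\geq b_O$ for all $O$. In that case every generator of $\bigwedge^nA$ is, up to sign, the exterior product of such a family.
\end{pro}

\proof The conditions are necessary by Theorem \ref{main}. Conversely, take a frame containing a section $\Delta$, and add roots to obtain a family $(\Delta,\g_1+\sg_1,\dots,\g_m+\sg_m)$ with the prescribed numbers $n_O$. The tuple $\sg$ generates $G/pG$, and hence $G/qG$. As $m\geq d(G)$, there is a generating $m$-tuple $x$ of $G$. The group $\bigwedge^m(G/qG)$ is cyclic of order dividing $q$, so its generator is unique up to sign. By Lemma \ref{abelian}, $gx\equiv\sg$ modulo $qG$ for some $g\in GL_m(\Z)$.

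Replace $\sg$ by $gx$. By Corollary \ref{orbits} and (\ref{H2}), the entries remain roots in the same orbits, and they still contain a frame. They now generate $A$, so the family is reflectable.

For the last claim we may assume that $m\geq1$ and that $\bigwedge^nA\cong\bigwedge^mG$ has finite order $d$. Write $G$ as a direct sum of $m$ cyclic groups as in the proof of Lemma \ref{abelian}; the first summand has order $d$. Up to sign, every unit modulo $d$ is represented by an integer $u\equiv1\pmod q$. Let $\theta$ be the automorphism of $G$ that multiplies the first summand by $u$ and fixes the others. It is the identity modulo $qG$. So replacing $\sg$ by $\theta\sg$ gives a reflectable family with the same $n_O$, and it multiplies the exterior product by $u$.\qed

\begin{thm}\label{card}
Let $A$ be finitely generated.

(i) The least cardinality of a reflectable base is
$$n_0:=\max\{d(A),\ \dim(A/pA)+\ind(R)\}.$$

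(ii) If $A^0$ is infinite, then every reflectable family is equivalent to one whose entries are distinct and form a reflectable base. Hence the cardinalities of reflectable bases are exactly the integers $n\geq n_0$.
\end{thm}

\proof By Proposition \ref{real}, reflectable families of length $n$ exist exactly when $n\geq n_0$. This gives (i), and it shows that the second claim of (ii) follows from the first.

By Lemma \ref{simple}, we may start from a family $(\Delta,\g_1+\sg_1,\dots,\g_m+\sg_m)$ in which $\Delta$ lifts the simple system. Since $G$ is infinite, $m\geq1$. If $m=1$, then the length $\ell+1$ is at most the rank of $A$, so no entry can be omitted.

Let $m\geq2$. By Lemma \ref{fixed}(i), we may assume that each $\g_h$ is dominant, so that $f_\d(\g_h)>0$ for all $\d\in\Delta$. Choose a homomorphism $\lambda:A\to\Z$ with $\lambda(\Delta)=0$ and $\lambda(G)=\Z$. The vector $z:=(\lambda(\sg_h))_h\in\Z^m$ is primitive.

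Choose distinct primes $r_i$ $(1\leq i\leq m)$ and $r_\d$ $(\d\in\Delta)$, all larger than $q$ and larger than all the numbers $f_\d(\g_h)$. For each prime $r$, the group $SL_m(\F_r)$ is transitive on nonzero vectors. Also $SL_m(\Z)\to SL_m(\Z/N\Z)$ is onto for every $N$. So there is $g\in SL_m(\Z)$ with $g\equiv1\pmod q$ and
$$gz\equiv e_i\pmod{r_i},\qquad gz\equiv-(f_\d(\g_h))_h\pmod{r_\d}$$
for all $i$ and $\d$, where $e_i$ is the $i$-th standard vector.

As $g\in\RR$, Lemmas \ref{euclid} and \ref{fixed}(i) allow us to replace $\sg$ by $g\sg$. After this, $\lambda$ vanishes modulo $r_i$ on every entry except $\g_i+\sg_i$. Likewise, $f_\d+\lambda$ vanishes modulo $r_\d$ on every entry except $\d$. So no entry lies in the group generated by the others, and the entries form a reflectable base.\qed

\begin{cor}
Let $R$ be an extended affine root system of any type, of rank $\ell$ and nullity $\nu$. The reflectable bases of least cardinality have $\ell+\nu+\ind(R)$ elements, and any two of them are connected by moves. If $\nu\geq1$, then there are reflectable bases of every larger finite cardinality.
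\end{cor}

\proof Here $A$ is free of rank $\ell+\nu$, so $n_0=\ell+\nu+\ind(R)=\sum_Ob_O$. A reflectable base of this cardinality has exactly $b_O$ elements in each orbit $O$. Now apply Theorems \ref{class} and \ref{card}.\qed

\end{document}
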